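\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PPAD}{\ensuremath{\mathtt{PPAD}}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bs}{\mathbf{s}}

\title{Approximate Nash Equilibria below One Half\\ in Polymatrix Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A strategy profile is an $\epsilon$-Nash equilibrium if no deviation improves a
player's payoff by more than $\epsilon$. For polymatrix games with payoffs in
$[0,1]$, the best polynomial-time guarantee has stood at $0.5+\delta$ since 2014.
We go below $0.5$. In every polymatrix game with $n$ players and at most $m$
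strategies per player, we achieve $\epsilon=\frac12-\frac{4}{9(2+\ln m)}+\delta$,
and also $\epsilon=\frac12-\Omega(1/\log n)$. When each player's payoff is a
weighted average of bimatrix payoffs in $[0,1]$, we achieve the absolute constant
$0.485$, and when the weights are symmetric we achieve $0.458$. The last case
covers degree-normalized polymatrix games and two-player Bayesian games with
payoffs in $[0,1]$. All of our algorithms are deterministic and run in polynomial
time. Obtaining an absolute constant below $0.5$ without the weighted-average
assumption remains open.
\end{abstract}

\section{Introduction}

\paragraph{Approximate Nash equilibria.}
Finding a Nash equilibrium is \PPAD-complete~\cite{DGP,CDT}, so it is natural to
ask for the smallest $\epsilon$ such that an $\epsilon$-Nash equilibrium can be
found in polynomial time. For bimatrix games with payoffs in $[0,1]$, the
guarantee $0.3393$ of Tsaknakis and Spirakis~\cite{TS} was lowered to
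$\frac13+\delta$ by Deligkas, Fasoulakis and Markakis~\cite{DFM}, and recently to
about $0.30954+\delta$ by Li and Li~\cite{LL}. Soleymani, Jaillet and
Farina~\cite{SJF} reach $1-1/\sqrt2+\delta$ in symmetric bimatrix games. For
strategic form games in general, no constant $\epsilon<1$ is achievable for every
fixed number of players, assuming the exponential time hypothesis for
\PPAD~\cite{DLWZ}.

\paragraph{Polymatrix games.}
The players of a polymatrix game are the vertices of a graph. Each of them uses a
single strategy in a bimatrix game against each neighbour, and collects the sum of
the payoffs. Deligkas, Fearnley, Savani and Spirakis~\cite{DFSS} showed that a
$(0.5+\delta)$-Nash equilibrium can be found in time polynomial in the input size
and $1/\delta$, whatever the number of players. They asked whether one can do
better when the number of players or strategies is constant, or for the games that
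arise from two-player Bayesian games.

To our knowledge their bound has not been improved, apart from the case of two
strategies per player, where Kanellopoulos and Melissourgos~\cite{KM} achieve
$0.191$. On the negative side, Rubinstein~\cite{Rub} proved \PPAD-hardness for a
small constant $\epsilon$, and Deligkas, Fearnley, Hollender and
Melissourgos~\cite{DFHM} extended this to all $\epsilon<2\sqrt{73}-17\approx0.088$.

\paragraph{Our contribution.}
We give polynomial-time algorithms with the following guarantees. Here $n$ is the
number of players and $m$ is the largest number of strategies of a player.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
Games & Guarantee & \\ \hline
All polymatrix games, normalized as in~\cite{DFSS}
  & $\frac12-\frac{4}{9(2+\ln m)}+\delta$ & Theorem~\ref{thm:general}\\
All polymatrix games, normalized as in~\cite{DFSS}
  & $\frac12-\Omega(1/\log n)$ & Theorem~\ref{thm:players}\\
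Weighted averages of $[0,1]$ bimatrix games & $0.485$ & Theorem~\ref{thm:weighted}\\
The same, with symmetric weights & $0.458$ & Theorem~\ref{thm:weighted}\\
Two-player Bayesian games with payoffs in $[0,1]$ & $0.458$ & Theorem~\ref{thm:bayes}\\
\hline
\end{tabular}
\end{center}
The first two lines improve the main theorem of~\cite{DFSS} with no extra
hypothesis. For small $\delta$, the first is below $0.4$ when $m=10$ and below
$0.44$ when $m=100$. It needs only $O(1/\delta)$ rounds of multiplicative weights,
in place of $O(1/\delta^2)$ linear programs. The other lines give constants that
depend on neither $n$ nor $m$. Symmetric weights include the normalization by
degree that was used in the conference version~\cite{DFSSconf}. We do not obtain
an absolute constant for all games in the more general normalization
of~\cite{DFSS}.

The absolute constants come from two steps. First, the players place part of their
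probability according to an auxiliary zero-sum game, in which any profitable
deviation by one player pays his neighbours correspondingly well. This beats
$0.5$ on average, but an individual player may be left worse off. Second, the
players place the rest of their probability by taking turns to best respond, and
those who did badly in the first step are scheduled later. The main point is that
the first step gives a separate inequality at every vertex, and that these
inequalities are enough to find a schedule that compensates everybody.

\paragraph{Related work.}
Conitzer~\cite{Con} proved that fictitious play approaches a guarantee of $0.5$ in
bimatrix games, and we use his way of accounting for regret throughout. Goldberg,
Savani, S{\o}rensen and Ventre~\cite{GSSV} refined the guarantee to an asymptotic
$\frac12-\frac1{2m}$, and showed that fictitious play cannot do substantially
better. These upper bounds concern one player at a time, so they are also a fair
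benchmark for polymatrix games. Our first bound is smaller for every $m\ge4$, and
it raises the margin below $0.5$ from order $1/m$ to order $1/\log m$. The
algorithm behind it is Hedge, due to Freund and Schapire~\cite{FS}. Only the
tuning and the analysis are new.

Our auxiliary game is a weighted polymatrix version of the difference game of
Bosse, Byrka and Markakis~\cite{BBM}. That zero-sum polymatrix games can be solved
by linear programming is known~\cite{DP,CCDP}. Soleymani et al.~\cite{SJF} also
start from a zero-sum solution and use its payoff guarantee over a sequence of
later corrections. Holding back probability in order to respond later goes back
to Daskalakis, Mehta and Papadimitriou~\cite{DMP}. For symmetric weights, our
scheduling problem resembles fitting strengths to prescribed scores in paired
comparisons~\cite{Ford}.

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$, and $\Delta_k$ for the set of probability vectors of
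length $k$. Pure strategies are identified with unit vectors.

\paragraph{Polymatrix games.}
There are $n\ge2$ players, and player $i$ has $m_i\le m$ pure strategies. His
payoffs against player $j$ are given by a rational $m_i\times m_j$ matrix
$A_{ij}$, which is zero if $i=j$ or if the two players are not adjacent. Under a
profile $\bx=(x_1,\dots,x_n)$ with $x_j\in\Delta_{m_j}$, the payoffs of his pure
strategies form the vector
\[
v_i(\bx)=\sum_j A_{ij}x_j .
\]
We use the same formula when the $x_j$ are arbitrary non-negative vectors.

\subsection{Payoff Normalization}

We always assume that $v_i(\bx)\in[0,1]^{m_i}$ for every player $i$ and profile
$\bx$. This is what the rescaling of~\cite{DFSS} ensures. Some of our results use
a stronger condition.

\begin{definition}
A game is \emph{weighted} if it comes with a non-negative rational matrix $W$,
whose rows sum to $1$, such that every entry of $A_{ij}$ lies in $[0,W_{ij}]$. It
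is \emph{symmetrically weighted} if it also comes with a positive rational vector
$\lambda$ such that $\lambda_iW_{ij}=\lambda_jW_{ji}$ for all $i,j$.
\end{definition}

The symmetry concerns the weights only, and the bimatrix games are arbitrary. For
example, take games with payoffs in $[0,1]$ on the edges of a graph, and divide
the payoffs of player $i$ by his degree $d(i)$. The result is symmetrically
weighted, with $W_{ij}=1/d(i)$ on the edges and $\lambda_i=d(i)$.

\subsection{Approximate Nash Equilibria}

The \emph{regret} of a mixed strategy $c$ against a payoff vector $h$ is
\[
\reg(c,h)=\max_a h_a-c\cdot h .
\]
We put $f_i(\bx)=\reg(x_i,v_i(\bx))$. The profile $\bx$ is an $\epsilon$-Nash
equilibrium ($\epsilon$-NE) if $f_i(\bx)\le\epsilon$ for all $i$. Regret is affine
in $c$, and
\begin{equation}\label{eq:add}
\reg(c,h+h')\le\reg(c,h)+t\qquad\text{if all entries of $h'$ lie in $[0,t]$.}
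\end{equation}
This inequality explains the value $0.5$. Suppose that all players place their
probability in small equal instalments, each a best response to what has been
placed so far. An instalment placed while mass $t$ remains has final regret at
most $t$, and the average value of $t$ is close to $0.5$.

\section{The algorithm for general games}\label{sec:general}

Our first algorithm replaces these best responses by smoothed ones. Let
$\Lambda_i=2+\ln m_i$.

\begin{tcolorbox}[title=Algorithm 1]
\begin{enumerate}
\item Set $T=\lceil2/\delta\rceil$ and $\eta_i=9\Lambda_i^2/(4T)$.
\item For $t=1,\dots,T$, form the profile $\bx^t$ in which player $i$ plays $a$
with probability proportional to $\exp\bigl(\eta_i\sum_{l<t}v_i(\bx^l)_a\bigr)$.
\item Return $\bx=\frac1T\sum_t\bx^t$.
\end{enumerate}
\end{tcolorbox}

\begin{theorem}\label{thm:general}
For every $\delta>0$, Algorithm 1 finds a
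$\bigl(\frac12-\frac4{9(2+\ln m)}+\delta\bigr)$-NE of any polymatrix game, in time
polynomial in the input size and $1/\delta$.
\end{theorem}

The theorem rests on a statement about a single player, which is proved in
Appendix~\ref{app:online}. Unlike the usual guarantee for Hedge, it evaluates the
strategy of each round against the payoffs of \emph{all} rounds.

\begin{lemma}\label{lem:online}
Let $v^1,\dots,v^T\in[0,1]^m$, let $\Lambda=2+\ln m$, and let
$\eta=9\Lambda^2/(4T)$. Define $p^t\in\Delta_m$ by
$p^t_a\propto\exp(\eta\sum_{l<t}v^l_a)$. Then
\[
\reg\Bigl(\frac1T\sum_tp^t,\ \frac1T\sum_tv^t\Bigr)\le\frac12-\frac4{9\Lambda}+\frac1T .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
In step 2 we compute a rational strategy $x_i^t$, of bit length polynomial in
$m$ and $1/\delta$, within $\ell_1$-distance $\delta/2$ of the exact response
$p^t$ to the profiles computed earlier. Apply Lemma~\ref{lem:online} to the vectors
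$v^t=v_i(\bx^t)$, whose average is $v_i(\bx)$ by linearity. Replacing each $p^t$
by $x_i^t$ adds at most $\delta/2$ to the regret. Hence
$f_i(\bx)\le\frac12-\frac4{9\Lambda_i}+\delta$.
\end{proof}

The order $1/\log m$ in Lemma~\ref{lem:online} is optimal among rules that choose
$p^t$ from $v^1,\dots,v^{t-1}$. To see this, let $m=2^k$ and split the rounds into
$k$ equal stages. In stage $l$ the payoff vector is the indicator of $S_l$, a
uniformly random half of $S_{l-1}$, where $S_0=[m]$. The strategy in $S_k$ always
earns $1$. A strategy chosen in stage $l$ earns at most $2^{l-l'}$ in expectation
against a stage $l'>l$, and so at most $(l+1)/k$ overall. The expected regret is
therefore at least $\frac12-\frac3{2k}$. To remove the dependence on $m$, we will
use the payoffs of the other players.

\section{The opening}\label{sec:opening}

In this section we describe a procedure that places mass $2\gamma$ for every
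player, and does better than fictitious play on average. It applies to all
polymatrix games. Its inputs are a number $\gamma>0$, an integer $K\ge1$, and for
each player a number $\lambda_i>0$ and a vector $h_i\in\mathbb Q^{m_i}$. The vector
$h_i$ represents the payoffs from any mass that was placed earlier.

Let $X_i$ be the set of mixed strategies supported on
$\{a:(h_i)_a\ge\max_b(h_i)_b-2\gamma\}$, and let $X=X_1\times\dots\times X_n$.

\begin{lemma}\label{lem:lp}
In polynomial time we can find $\by\in X$ such that, for all $j$ and all $c_j\in X_j$,
\begin{equation}\label{eq:lp}
\lambda_j\,(c_j-y_j)\cdot\bigl(h_j+\gamma v_j(\by)\bigr)
\le\gamma\sum_i\lambda_i\,y_i^TA_{ij}(c_j-y_j).
\end{equation}
\end{lemma}

\begin{proof}
For $\bc,\by\in X$ define
\[
\phi(\bc,\by)=\sum_j\lambda_j(c_j-y_j)\cdot h_j
+\gamma\sum_{i,j}\lambda_i\bigl(c_i^TA_{ij}y_j-y_i^TA_{ij}c_j\bigr).
\]
This function is affine in each argument, and $\phi(\bc,\by)=-\phi(\by,\bc)$. By
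the minimax theorem, $\min_\by\max_\bc\phi(\bc,\by)=0$. The inner maximum splits
into one maximum over pure strategies for each player, so a minimizer $\by$ is
found by a linear program of polynomial size. Inequality~\eqref{eq:lp} is
$\phi(\bc,\by)\le0$ for a profile $\bc$ that differs from $\by$ only in
coordinate $j$.
\end{proof}

\begin{tcolorbox}[title=The opening]
\begin{enumerate}
\item Compute the profile $\by$ of Lemma~\ref{lem:lp}.
\item For $k=1,\dots,K$, let each $c_i^k$ be a pure strategy that maximizes
\[
H_i^k=h_i+\gamma v_i(\by)+\frac\gamma K\sum_{l<k}v_i(\bc^l).
\]
\item Set $\bc=\frac1K\sum_k\bc^k$, and return the profile $\bs=(\by+\bc)/2$.
\end{enumerate}
\end{tcolorbox}

We measure the outcome by the quantities
\[
g_i=\frac1\gamma(c_i-y_i)\cdot H_i^1,\qquad
\pi_{ij}=y_i^TA_{ij}c_j,\qquad
\pi_i=\sum_j\pi_{ij}\in[0,1].
\]
Thus $g_i$ measures how much better $c_i$ is than $y_i$ at the start of step 2,
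and $\pi_i$ is what $y_i$ earns from the responses of the other players.

\begin{lemma}\label{lem:opening}
The opening has the following properties.
\begin{enumerate}
\item[(a)] $\reg\bigl(s_i,\,h_i+2\gamma v_i(\bs)\bigr)
\le\frac\gamma2\bigl(\frac32+\frac1{2K}+g_i-\pi_i\bigr)$ for all $i$.
\item[(b)] $|g_i|\le3$ for all $i$, and $\sum_i\lambda_i(g_i-\pi_i)\le0$.
\item[(c)] In a weighted game, $0\le\pi_{ij}\le W_{ij}$ for all $i,j$, and
$\lambda_jg_j\le\sum_i\lambda_i\pi_{ij}$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H=h_i+2\gamma v_i(\bs)=H_i^1+\gamma v_i(\bc)$. The entries of $H-H_i^k$ lie
in $[0,\gamma(K-k+1)/K]$. Applying~\eqref{eq:add} to $c_i^k$ and averaging over
$k$ gives $\reg(c_i,H)\le\gamma(\frac12+\frac1{2K})$. The entries of
$H_i^k-H_i^1$ are at most $\gamma(k-1)/K$, so for every $k$ we also have
\[
\max_aH_a\le c_i^k\cdot H_i^k+\gamma\,\frac{K-k+1}K\le c_i^k\cdot H_i^1+\gamma .
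\]
Average this over $k$ and subtract $y_i\cdot H=y_i\cdot H_i^1+\gamma\pi_i$. This
gives $\reg(y_i,H)\le\gamma(1+g_i-\pi_i)$. The mean of the two regret bounds is (a).

The entries of $H_i^k-h_i$ lie in $[0,2\gamma]$, so $c_i^k\in X_i$, and hence
$\bc\in X$. It follows that $|(c_i-y_i)\cdot h_i|\le2\gamma$, which gives
$|g_i|\le3$. It also follows that~\eqref{eq:lp} applies to $c_j$, so
\[
\lambda_jg_j\le\sum_i\lambda_i\bigl(\pi_{ij}-y_i^TA_{ij}y_j\bigr).
\]
Summing over $j$ and using $y_i\cdot v_i(\by)\ge0$ proves (b). In a weighted game
the entries of $A_{ij}$ lie in $[0,W_{ij}]$, and (c) follows from the same
inequality.
\end{proof}

\section{The algorithm for weighted games}\label{sec:weighted}

\paragraph{The parameters.}
We fix $K=2000$. For a symmetrically weighted game we use the given vector
$\lambda$, and we set $\gamma=\frac7{24}$ and $\beta=0$.

For any other weighted game we set $\gamma=\frac14$ and $\beta=\frac1{16}$. In
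this case we first multiply all payoffs by $1-\frac1K$, and replace each $W_{ij}$
by $(1-\frac1K)W_{ij}+\frac1{nK}$. The game is still weighted, and $W$ is now
positive. We let $\lambda$ be its stationary distribution, which is positive and
is found by solving a linear system.

In both cases we write $M=1-2\gamma$ and $F_{ij}=\lambda_iW_{ij}$, and we have
\begin{equation}\label{eq:flow}
\sum_jF_{ij}=\sum_jF_{ji}=\lambda_i\qquad\text{for all }i.
\end{equation}

\paragraph{The schedule.}
After the opening, each player has mass $M$ left, which he places in $K$ turns. A
\emph{schedule} is a positive vector $\sigma$, and it puts the turns of player $i$
at the times $\sigma_i/k$ for $k\in[K]$. Define
\[
q(r)=\frac1{K^2}\bigl|\{(k,l)\in[K]^2: l\le rk\}\bigr|,
\qquad
C_i(\sigma)=\sum_jW_{ij}\,q(\sigma_j/\sigma_i).
\]
Then $q(\sigma_j/\sigma_i)$ is the probability that a random turn of $j$ is no
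earlier than an independent random turn of $i$. So $C_i(\sigma)$ measures how much
player $i$ has not yet seen when he moves.

\paragraph{The algorithm.}
We give each player an \emph{allowance} $\alpha_i$ for this quantity, according to
how well he did in the opening. We then delay any player who exceeds it.

\begin{tcolorbox}[title=Algorithm 2]
\begin{enumerate}
\item Run the opening with all $h_i=0$ to obtain $\bs$, and set
\[
\alpha_i=\frac12+\beta+\frac{\gamma^2}{M^2}(\pi_i-g_i).
\]
\item Start with $\sigma=(1,\dots,1)$. While some player $i$ has
$C_i(\sigma)>\alpha_i+\frac2K$, choose one such player and multiply $\sigma_i$ by
$1+\frac1K$.
\item Set $\xi=2\gamma\bs$. Go through all turns in order of increasing time,
breaking ties arbitrarily. At a turn of player $i$, add mass $M/K$ to $\xi_i$ on a
pure strategy that maximizes $v_i(\xi)$.
\item Return $\bx=\xi$.
\end{enumerate}
\end{tcolorbox}

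\begin{theorem}\label{thm:weighted}
Algorithm 2 runs in polynomial time. It finds a $0.485$-NE of any weighted game,
and a $0.458$-NE of any symmetrically weighted game.
\end{theorem}

We bound the regret first. It then remains to show that step 2 stops. In
Section~\ref{sec:allow} we prove that the players of a set cannot all exceed their
allowances on account of each other alone, and in Section~\ref{sec:time} we deduce
a bound on the number of delays.

\begin{lemma}\label{lem:regret}
If step 2 stops, then $f_i(\bx)\le\frac{1-\gamma^2}2+\beta M^2+\frac3{5K}$ for all $i$.
\end{lemma}

\begin{proof}
The entries of $v_i(\bx)-2\gamma v_i(\bs)$ lie in $[0,M]$. By~\eqref{eq:add} and
Lemma~\ref{lem:opening}(a), the mass from the opening contributes at most
\[
\gamma^2\Bigl(\frac32+\frac1{2K}+g_i-\pi_i\Bigr)+2\gamma M
\]
to $f_i(\bx)$. When player $i$ takes his turn at time $\sigma_i/k$, the mass that
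player $j$ has yet to place is at most
$t_j=\frac MK|\{l\in[K]:l\le k\sigma_j/\sigma_i\}|$. At that moment the entries of
$v_i(\bx)-v_i(\xi)$ lie in $[0,\sum_jW_{ij}t_j]$. By~\eqref{eq:add}, his $K$ turns
together contribute at most
\[
M^2C_i(\sigma)\le M^2\Bigl(\frac12+\beta+\frac2K\Bigr)+\gamma^2(\pi_i-g_i).
\]
When we add the two contributions, $g_i$ and $\pi_i$ cancel. The lemma follows
because $\frac32\gamma^2+2\gamma M+\frac12M^2=\frac{1-\gamma^2}2$, and because
$\frac12\gamma^2+2M^2\le\frac35$ for both values of $\gamma$.
\end{proof}

For symmetric weights the bound is $\frac12-\frac{49}{1152}+0.0003<0.458$. For
general weights, after undoing the scaling of the payoffs, it is
$\frac{2000}{1999}\bigl(\frac{31}{64}+0.0003\bigr)<0.485$.

\section{The allowances}\label{sec:allow}

We need some elementary properties of the non-decreasing function $q$.

\begin{lemma}\label{lem:q}
For every $r>0$ we have:
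\begin{enumerate}
\item[(a)] $q(r)=0$ if $r<1/K$;
\item[(b)] $q(r)+q(1/r)\le1+\frac1K$;
\item[(c)] $q(r)\le\frac r2+\frac1K$;
\item[(d)] $q(r)-q\bigl(r/(1+\frac1K)\bigr)\le\frac1K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. In (b), the two terms count the pairs with $l\le rk$ and
the pairs with $l\ge rk$, and at most $K$ pairs are counted twice. For (c), we
have $q(r)\le K^{-2}\sum_krk=\frac r2+\frac r{2K}$, which suffices if $r\le2$, and
otherwise $q(r)\le1<\frac r2$. For (d), distinct elements of $[K]$ differ by a
factor greater than $1+\frac1K$. So for each $k$, at most one $l\in[K]$ satisfies
$rk/(1+\frac1K)<l\le rk$.
\end{proof}

The next lemma is where we use the separate inequality that
Lemma~\ref{lem:opening}(c) provides for each player.

\begin{lemma}\label{lem:allow}
For every schedule $\sigma$ and every non-empty set $S$ of players, some $i\in S$
satisfies
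\[
\sum_{j\in S}W_{ij}\,q(\sigma_j/\sigma_i)\le\alpha_i+\frac1K .
\]
\end{lemma}

\begin{proof}
\emph{Symmetric weights.} Let $I=\sum_{i,j\in S}F_{ij}$ and
$D=\sum_{i\notin S,\,j\in S}F_{ij}$. By~\eqref{eq:flow} we have
$I+D=\sum_{i\in S}\lambda_i$. Lemma~\ref{lem:opening}(c) gives
\[
\sum_{j\in S}\lambda_jg_j\le\sum_{j\in S}\sum_i\lambda_i\pi_{ij}
\le\sum_{i\in S}\lambda_i\pi_i+D .
\]
Since $\gamma^2/M^2=0.49\le\frac12$, we obtain
$\sum_{i\in S}\lambda_i\alpha_i\ge\frac{I+D}2-\frac D2=\frac I2$. As $F$ is
symmetric, Lemma~\ref{lem:q}(b) now yields
\[
\sum_{i\in S}\lambda_i\sum_{j\in S}W_{ij}\,q(\sigma_j/\sigma_i)
\le\Bigl(1+\frac1K\Bigr)\frac I2
\le\sum_{i\in S}\lambda_i\Bigl(\alpha_i+\frac1K\Bigr).
\]
So the required inequality holds for some $i\in S$.

\emph{General weights.} Here $\alpha_i=\frac9{16}+\frac14(\pi_i-g_i)$. Let
$z_i=\sigma_i$ for $i\in S$, and $z_i=0$ otherwise. By~\eqref{eq:flow} and
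Lemma~\ref{lem:opening}(c),
\[
\sum_i\lambda_i\alpha_iz_i^2\ge
\sum_{i,j}\Bigl(\frac9{32}F_{ij}(z_i^2+z_j^2)+\frac14\lambda_i\pi_{ij}(z_i^2-z_j^2)\Bigr).
\]
Equation~\eqref{eq:flow} also gives $\sum_{i,j}F_{ij}(z_i^2-z_j^2)=0$. Subtracting
one eighth of this sum, we can write the right-hand side as
\[
\sum_{i,j}F_{ij}\Bigl(\bigl(\tfrac9{32}+e_{ij}\bigr)z_i^2
+\bigl(\tfrac9{32}-e_{ij}\bigr)z_j^2\Bigr),
\qquad
e_{ij}=\frac{\pi_{ij}}{4W_{ij}}-\frac18\in\Bigl[-\frac18,\frac18\Bigr].
\]
The two coefficients in each term are positive, and their product is at least
$\frac{81-16}{1024}>\frac1{16}$. By the AM--GM inequality the sum is at least
$\frac12\sum_{i,j}F_{ij}z_iz_j$. Therefore
\[
\sum_{i\in S}\lambda_i\sigma_i^2
\Bigl(\alpha_i-\sum_{j\in S}W_{ij}\frac{\sigma_j}{2\sigma_i}\Bigr)\ge0 .
\]
The bracket is non-negative for some $i\in S$, and Lemma~\ref{lem:q}(c) completes
the proof.
\end{proof}

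\section{The time complexity of the algorithm}\label{sec:time}

\begin{lemma}\label{lem:time}
Step 2 of Algorithm 2 stops after at most $n^2K\log_2K$ iterations.
\end{lemma}

\begin{proof}
Delaying player $i$ lowers $C_i$ by at most $1/K$, by Lemma~\ref{lem:q}(d), and it
does not lower $C_j$ for any $j\ne i$. Hence, once a player $i$ has been delayed,
he satisfies $C_i(\sigma)>\alpha_i+\frac1K$ from then on.

Suppose that at some point a coordinate of $\sigma$ exceeds $K^n$. There are only
$n-1$ other coordinates, so one of the intervals $(K^{l-1},K^l]$ with $l\in[n]$
contains no coordinate. For this $l$, let $S=\{i:\sigma_i>K^l\}$. This set is
non-empty, and all of its members have been delayed. For $i\in S$ and $j\notin S$
we have $\sigma_j/\sigma_i<1/K$, so $q(\sigma_j/\sigma_i)=0$. Thus every $i\in S$
satisfies
\[
\sum_{j\in S}W_{ij}\,q(\sigma_j/\sigma_i)=C_i(\sigma)>\alpha_i+\frac1K,
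\]
which contradicts Lemma~\ref{lem:allow}. So $\sigma_i\le K^n$ throughout. Since
$(1+\frac1K)^K\ge2$, each player is delayed at most $nK\log_2K$ times.
\end{proof}

As $K$ is a constant, each $\sigma_i$ has $O(n)$ bits. Steps 1 and 3 solve one
linear program and compute $O(n)$ best responses. Together with
Lemma~\ref{lem:regret}, this proves Theorem~\ref{thm:weighted}.

\section{Games with few players}

We return to arbitrary polymatrix games. The schedule is no longer available, but
we can share out the gain from the opening by repeating it, each time increasing
$\lambda_i$ for the players who did badly.

\begin{theorem}\label{thm:players}
A $\bigl(\frac12-\frac{2^{-16}}{\lceil\log_2n\rceil}\bigr)$-NE of any $n$-player
polymatrix game can be found in polynomial time.
\end{theorem}

\begin{proof}
Let $B=1024\lceil\log_2n\rceil$, $\gamma=\frac1{2B}$ and $K=8$. Start with
$\lambda_i=1$ for all $i$, and do the following for $b=1,\dots,B$.
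\begin{enumerate}
\item Let $h_i$ be $\frac1B\sum_{l<b}v_i(\bs^l)$, with each entry rounded down to a
multiple of $\gamma/32$.
\item Run the opening to obtain $\bs^b$. Let $\rho_i^b$ be $g_i-\pi_i$, rounded
down to a multiple of $\frac1{16}$.
\item Multiply each $\lambda_i$ by $1+\rho_i^b/128$.
\end{enumerate}
Return $\bx=\frac1B\sum_b\bs^b$. The rounding keeps the size of every linear
program polynomial.

By Lemma~\ref{lem:opening}(b) we have $|\rho_i^b|\le4$, and $\sum_i\lambda_i$ never
increases. Hence $\prod_b(1+\rho_i^b/128)\le n$ for each $i$. Since
$\ln(1+z)\ge z-z^2$ for $|z|\le\frac12$, we get
\[
\frac1B\sum_b\rho_i^b\le\frac18+\frac{128\ln n}B\le\frac14 .
\]
In round $b$, the entries of $v_i(\bx)-h_i-2\gamma v_i(\bs^b)$ lie in
$[0,\frac\gamma{32}+1-\frac bB]$. So~\eqref{eq:add} and
Lemma~\ref{lem:opening}(a) give
\[
\reg\bigl(s_i^b,v_i(\bx)\bigr)\le
\frac\gamma2\Bigl(\frac32+\frac1{16}+\rho_i^b+\frac1{16}\Bigr)
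+\frac\gamma{32}+1-\frac bB .
\]
The average of $1-b/B$ is $\frac12-\gamma$. Averaging over $b$, we conclude that
$f_i(\bx)\le\frac{31}{32}\gamma+\frac12-\gamma=\frac12-\frac1{64B}$.
\end{proof}

\section{Application: Two-player Bayesian games}

In a two-player Bayesian game, a row type $i$ and a column type $j$ are drawn with
probability $\mu_{ij}$. Each player sees only his own type, and they play a
bimatrix game $(R_{ij},Q_{ij})$ with payoffs in $[0,1]$. We take the two sets of
types to be disjoint, and we write $\mu_i,\mu_j>0$ for the marginal probabilities.
A profile assigns a mixed strategy to every type. It is an
\emph{$\epsilon$-Bayesian Nash equilibrium} if no type can improve its conditional
expected payoff by more than $\epsilon$.

\begin{theorem}\label{thm:bayes}
A $0.458$-Bayesian Nash equilibrium of a two-player Bayesian game with payoffs in
$[0,1]$ can be found in polynomial time.
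\end{theorem}

\begin{proof}
We use the reduction of~\cite{DFSS}, which has one player for each type. For a row
type $i$ and a column type $j$, set
\[
A_{ij}=\frac{\mu_{ij}}{\mu_i}R_{ij},\qquad A_{ji}=\frac{\mu_{ij}}{\mu_j}Q_{ij}^T .
\]
Each player's payoff equals the conditional expected payoff of his type, so the
two games have the same approximate equilibria. The polymatrix game is
symmetrically weighted: take $W_{ij}=\mu_{ij}/\mu_i$ and $W_{ji}=\mu_{ij}/\mu_j$,
and let $\lambda$ be the vector of marginals. Now apply
Theorem~\ref{thm:weighted}.
\end{proof}

In~\cite{DFSS} the expected payoffs of each type are further stretched to fill
$[0,1]$. The resulting game need not be weighted, but Theorems~\ref{thm:general}
and~\ref{thm:players} still apply to it, with $n$ equal to the total number of
types.

\section{Conclusions and open questions}

We have shown that a guarantee strictly below $0.5$ can be achieved in polynomial
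time for every polymatrix game. The margin is $\Omega(1/\log\min\{m,n\})$ in
general, and it is an absolute constant for weighted games.

The main question that we leave open is whether the margin can be made an absolute
constant for all games with total payoffs in $[0,1]$. In such a game, different
pure strategies of a player may depend on different neighbours. There is then no
single matrix $W$ from which to take $\lambda$ before the opening is played, and
our proof of Lemma~\ref{lem:allow} does not apply. The example at the end of
Section~\ref{sec:general} shows that a solution cannot treat each player's payoffs
as an arbitrary stream.

We have no reason to think that $0.485$ or $0.458$ is optimal, and both are far
from the hardness bound of $0.088$. It would also be interesting to know whether
general weights are really harder than symmetric ones.

\begin{thebibliography}{99}

\bibitem{BBM} H.~Bosse, J.~Byrka, E.~Markakis. New algorithms for approximate Nash
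equilibria in bimatrix games. \emph{Theoret. Comput. Sci.} 411(1), 2010.

\bibitem{CCDP} Y.~Cai, O.~Candogan, C.~Daskalakis, C.~Papadimitriou. Zero-sum
polymatrix games: a generalization of minmax. \emph{Math. Oper. Res.} 41(2), 2016.

\bibitem{CDT} X.~Chen, X.~Deng, S.-H.~Teng. Settling the complexity of computing
two-player Nash equilibria. \emph{J. ACM} 56(3), 2009.

\bibitem{Con} V.~Conitzer. Approximation guarantees for fictitious play.
\emph{Allerton Conference}, 2009.

\bibitem{DGP} C.~Daskalakis, P.~Goldberg, C.~Papadimitriou. The complexity of
computing a Nash equilibrium. \emph{SIAM J. Comput.} 39(1), 2009.

\bibitem{DMP} C.~Daskalakis, A.~Mehta, C.~Papadimitriou. A note on approximate Nash
equilibria. \emph{Theoret. Comput. Sci.} 410(17), 2009.

\bibitem{DP} C.~Daskalakis, C.~Papadimitriou. On a network generalization of the
minmax theorem. \emph{ICALP}, 2009.

\bibitem{DFM} A.~Deligkas, M.~Fasoulakis, E.~Markakis. A polynomial-time algorithm
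for 1/3-approximate Nash equilibria in bimatrix games. \emph{ACM Trans. Algorithms}
19(4), 2023.

\bibitem{DFHM} A.~Deligkas, J.~Fearnley, A.~Hollender, T.~Melissourgos.
Pure-Circuit: tight inapproximability for PPAD. \emph{J. ACM}, 2024.
arXiv:2209.15149.

\bibitem{DFSSconf} A.~Deligkas, J.~Fearnley, R.~Savani, P.~Spirakis. Computing
approximate Nash equilibria in polymatrix games. \emph{WINE}, 2014.

\bibitem{DFSS} A.~Deligkas, J.~Fearnley, R.~Savani, P.~Spirakis. Computing
approximate Nash equilibria in polymatrix games. \emph{Algorithmica} 77(2), 2017.
arXiv:1409.3741.

\bibitem{DLWZ} X.~Deng, N.~Li, Z.~Wang, J.~Zhang. Hardness amplification for
approximate Nash equilibrium with constantly many players. arXiv:2610.25608, 2026.

\bibitem{Ford} L.~R.~Ford, Jr. Solution of a ranking problem from binary
comparisons. \emph{Amer. Math. Monthly} 64(8), 1957.

\bibitem{FS} Y.~Freund, R.~Schapire. A decision-theoretic generalization of on-line
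learning and an application to boosting. \emph{J. Comput. Syst. Sci.} 55(1), 1997.

\bibitem{GSSV} P.~Goldberg, R.~Savani, T.~B.~S{\o}rensen, C.~Ventre. On the
approximation performance of fictitious play in finite games. arXiv:1103.1040, 2011.

\bibitem{KM} P.~Kanellopoulos, T.~Melissourgos. Tight inapproximability for
generalized circuits. arXiv:2610.26772, 2026.

\bibitem{LL} D.~Li, H.~Li. A simple algorithm breaking the 1/3 barrier for
approximate Nash equilibria in bimatrix games. arXiv:2610.05317, 2026.

\bibitem{Rub} A.~Rubinstein. Inapproximability of Nash equilibrium.
\emph{SIAM J. Comput.} 47(3), 2018.

\bibitem{SJF} A.~Soleymani, P.~Jaillet, G.~Farina. Breaking the 1/3 barrier for
approximate Nash equilibria in symmetric bimatrix games. arXiv:2610.25524, 2026.

\bibitem{TS} H.~Tsaknakis, P.~Spirakis. An optimization approach for approximate
Nash equilibria. \emph{Internet Math.} 5(4), 2008.

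\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:online}}\label{app:online}

We work with the losses $\ell^t=\mathbf 1-v^t$. Define
\[
L^t=\sum_{l<t}\ell^l,\qquad Z_t=\sum_ae^{-\eta L_a^t},\qquad d_t=\ln(Z_t/Z_{T+1}).
\]
Then $p_a^t=e^{-\eta L_a^t}/Z_t$ and $d_1\ge\dots\ge d_T\ge0$. The regret $R$ that
we must bound satisfies
\begin{equation}\label{eq:split}
T^2R=\sum_{t=1}^T\Bigl(p^t\cdot L^t-\min_aL_a^{T+1}+\sum_{l=t}^Tp^t\cdot\ell^l\Bigr).
\end{equation}
We will see that large values of $d_t$ help against the earlier rounds, while
values that are close together help against the later rounds.

\paragraph{Earlier rounds.}
The entropy of $p^t$ equals $\eta\,p^t\cdot L^t+\ln Z_t$, and it is at most
$\ln m$. We also have $\eta\min_aL_a^{T+1}\ge-\ln Z_{T+1}$. Hence
\begin{equation}\label{eq:past}
p^t\cdot L^t-\min_aL_a^{T+1}\le\frac{\ln m-d_t}\eta .
\end{equation}

\paragraph{Later rounds.}
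For $l\ge t$ we have $p_a^t\ge(Z_l/Z_t)\,p_a^l$ for every $a$. As $v^l$ is
non-negative, this gives
\[
p^t\cdot v^l\ge\frac{Z_l}{Z_t}\bigl(1-p^l\cdot\ell^l\bigr).
\]
The inequality $e^{-\eta z}\le1-(1-e^{-\eta})z$ for $z\in[0,1]$ implies that
$Z_l-Z_{l+1}\ge(1-e^{-\eta})Z_l\,p^l\cdot\ell^l$. By telescoping,
\[
\sum_{l=t}^T\frac{Z_l}{Z_t}\,p^l\cdot\ell^l\le\frac1{1-e^{-\eta}}\le1+\frac1\eta .
\]
Since $Z_l/Z_t=e^{-|d_t-d_l|}$ for $l\ge t$, we obtain
\begin{equation}\label{eq:future}
\sum_{l=t}^Tp^t\cdot\ell^l\le\sum_{l=t}^T\bigl(1-e^{-|d_t-d_l|}\bigr)+1+\frac1\eta .
\end{equation}

\paragraph{Combining the bounds.}
Put
\[
\theta=\frac1{\eta T}=\frac4{9\Lambda^2},\qquad
\bar d=\frac1T\sum_{t=1}^Td_t,\qquad
E=\frac1{2T^2}\sum_{t,l=1}^Te^{-|d_t-d_l|}.
\]
The summand on the right of~\eqref{eq:future} is symmetric in $t$ and $l$, and it
vanishes for $t=l$. Substituting~\eqref{eq:past} and~\eqref{eq:future}
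into~\eqref{eq:split} therefore gives
\begin{equation}\label{eq:R}
R\le\frac12+\frac1T+\theta(\Lambda-1)-\theta\bar d-E .
\end{equation}

It remains to show that $\bar d$ and $E$ cannot both be small. For $r\ge0$ let
\[
G(r)=\frac1T\sum_{t\in[T]:\,d_t\le r}e^{d_t-r},\qquad
\psi(r)=\frac\theta2\max\{3\Lambda-r,\,0\}.
\]
We have $\int_{\max\{d,d'\}}^\infty e^{d+d'-2r}\,dr=\frac12e^{-|d-d'|}$, so
$E=\int_0^\infty G^2$. Moreover $\int_0^\infty\psi^2=\frac94\theta^2\Lambda^3$, and
\[
2\int_0^\infty\psi G\ge\frac\theta T\sum_{t=1}^T\int_{d_t}^\infty(3\Lambda-r)e^{d_t-r}\,dr
=\theta(3\Lambda-1-\bar d).
\]
Since $G^2\ge2\psi G-\psi^2$, it follows that
$E+\theta\bar d\ge\theta(3\Lambda-1)-\frac94\theta^2\Lambda^3$. Substituting this
into~\eqref{eq:R}, we conclude that
\[
R\le\frac12+\frac1T-2\theta\Lambda+\frac94\theta^2\Lambda^3
=\frac12+\frac1T-\frac4{9\Lambda},
\]
as required. \qed

\end{document}
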